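\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[hmargin=1.2in, vmargin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[A short proof of the Craw--Smith theorem]{Toric Varieties as Quiver Moduli:\\ a Short Proof of the Craw--Smith Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
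This paper gives a short proof of the theorem of Craw and Smith that a projective toric variety is the fine moduli space of stable representations of a bound quiver of sections. We show that any list of basepoint-free line bundles which embeds the variety in a product of projective spaces yields such a description once a high power of its tensor product is appended. The proof rests on one identity, which says that a stable representation acts on multihomogeneous forms by evaluating them at a point. It needs no syzygies, regularity, or lattice combinatorics, and it removes the ampleness hypothesis from the original statement.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A point of a variety determines a representation of the algebra of maps between any chosen line bundles: each map is evaluated at the point. The variety is a fine moduli space for this algebra when every stable family of representations arises by evaluation in exactly one way. Craw and Smith \cite{CS} proved that this can always be arranged on a projective toric variety, even when most of the line bundles are prescribed in advance. The aim of this paper is to prove their theorem by reading the point directly from the representation.

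To state the results, fix a projective toric variety $X$ of positive dimension. By a \emph{list} we mean a sequence $\LL = (L_0, \dotsc, L_r)$ of pairwise non-isomorphic basepoint-free line bundles on $X$ with $L_0 = \OO_X$. The algebra $\End\bigl(\bigoplus_i L_i\bigr)$ is presented by the complete bound quiver of sections $(Q,R)$. For the weight $\vartheta = (-r,1,\dotsc,1)$, the stable representations of $(Q,R)$ with dimension vector $(1,\dotsc,1)$ have a fine moduli scheme $\MM_\vartheta(Q,R)$, which is closed in the multilinear series $|\LL|$. Evaluation defines a morphism $\varphi_{|\LL|} \colon X \to |\LL|$. We call $\LL$ \emph{fine} if $\varphi_{|\LL|}$ is an isomorphism of schemes from $X$ onto $\MM_\vartheta(Q,R)$ under which $L_0, \dotsc, L_r$ are the tautological line bundles.

\begin{theorem}
\label{thm:1}
Let $(\OO_X, L_1, \dotsc, L_{r-1})$ be a list for which the natural morphism $X \to |L_1| \times \dotsb \times |L_{r-1}|$ is a closed embedding. For every sufficiently large $n$, appending $L_r := (L_1 \otimes \dotsb \otimes L_{r-1})^{n}$ produces a fine list.
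\end{theorem}

\noindent
The hypothesis holds as soon as one member of the list is very ample. This leads to the main result of \cite{CS}.

\begin{theorem}
\label{thm:2}
Every list $(\OO_X, L_1, \dotsc, L_{r-2})$ extends to a fine list $(\OO_X, L_1, \dotsc, L_r)$, in which $L_{r-1}$ may be any very ample line bundle not already present. In particular, there are infinitely many lists for which $\varphi_{|\LL|}$ identifies $X$ with $\MM_\vartheta(Q,R)$ and the $L_i$ with the tautological line bundles.
\end{theorem}

\noindent
This contains both Theorem~1.2 of \cite{CS} and its precise form, Theorem~5.5 of \cite{CS}. The latter assumes in addition that the semigroup generated by $L_1, \dotsc, L_{r-2}$ contains an ample line bundle.

The proof in \cite{CS} compares the toric ideal of the image of $X$ with the binomial ideal coming from $R$. It uses a criterion for $\varphi_{|\LL|}$ to be a closed embedding, results of \cite{HSS} on multigraded regularity and quadratic generation, a decomposition of circuits in $Q$, and a saturation argument for each spanning tree. Craw and Winn \cite{CW} extend the theorem to Mori dream spaces, again by saturating ideals with the help of multigraded regularity. Here these steps are replaced by Lemmas~\ref{lem:rigid} and~\ref{lem:evaluate}, each proved in a few lines. Beyond the construction of the moduli space, the only input is Serre's theorem on high twists of a coherent sheaf.

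The closest precedent for our method is Hille's realization of projective schemes as moduli of modules over quotients of Beilinson algebras \cite{Hille96, Hille15}. It works with powers of a single very ample line bundle, and the observation in \cite[\S2.8]{Hille15} that three powers suffice is essentially the case $r=2$ of Theorem~\ref{thm:1}. Reineke \cite{Reineke} uses the Veronese embedding in a similar way, and \cite{Hille15} discusses related constructions of Huisgen-Zimmermann and Van den Bergh. Our contribution is to run this kind of argument on the product of all the linear series, so that one computation recovers $X$ and every prescribed line bundle together. Viewing $\varphi_{|\LL|}$ as a classifying morphism follows \cite{BP, CIK}, and Karmazyn \cite{Karmazyn} compares functors of points to reconstruct varieties from tilting bundles. Lemma~\ref{lem:rigid} is a form of the standard fact that a quiver Grassmannian lies in a product of Grassmannians; compare \cite{GS}.

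We fix notation in \S\ref{sec:background} and prove the two lemmas in \S\ref{sec:families}. The theorems are deduced in \S\ref{sec:fine}, which ends with some complements and examples.

\section{Background and Notation}
\label{sec:background}

Throughout, $\kk$ is an algebraically closed field and all schemes are over $\kk$. For a list $\LL$, we write $V_i := H^0(X,L_i) = \Hom(L_0,L_i)$. The order of $L_1, \dotsc, L_r$ has no effect on whether $\LL$ is fine.

\subsection{Linear Series}
\label{sub:linear}

The linear series $|L_i|$ is the projective space of one-dimensional quotients of $V_i$. A morphism $T \to |L_i|$ is the same as a surjection from $V_i \otimes_\kk \OO_T$ onto a line bundle, up to isomorphism of the quotient \cite[Theorem~II.7.1]{Hartshorne}. The quotient $L_i$ on $X$ gives the usual morphism $\varphi_{|L_i|} \colon X \to |L_i|$.

We use Serre's theorem in the following form \cite[Theorems~II.5.17 and~III.5.2]{Hartshorne}. If $\mathscr{I}$ is a coherent sheaf on a projective scheme $P$ with very ample line bundle $\OO_P(1)$, then $\mathscr{I}(n)$ is globally generated and $H^1\bigl(P,\mathscr{I}(n)\bigr) = 0$ for all $n \gg 0$.

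\subsection{Quivers of Sections}
\label{sub:quivers}

Each space $\Hom(L_i,L_j)$ is a graded piece of the total coordinate ring of $X$ \cite{Cox}. It has a basis of monomials, and composition is multiplication. The \emph{complete quiver of sections} $Q$ has vertices $0, \dotsc, r$. For $i \neq j$, it has one arrow from $i$ to $j$ for each monomial in $\Hom(L_i,L_j)$ that is not a composite of monomials through a third member of the list. The \emph{label} of a path is the product of the monomials along it. The ideal $R \subseteq \kk Q$ is spanned by the differences of paths with the same tail, head, and label.

The quiver is acyclic because $H^0(X,\OO_X) = \kk$. By induction on its total degree, every monomial in $\Hom(L_i,L_j)$ labels a path from $i$ to $j$. Labelling therefore maps the basis of paths onto the basis of monomials, and so induces an isomorphism
\begin{equation}
\label{eq:algebra}
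\kk Q/R \cong \End\Bigl(\bigoplus\nolimits_i L_i\Bigr).
\end{equation}

\subsection{Moduli of Representations}
\label{sub:moduli}

All representations have dimension vector $(1,\dotsc,1)$. A representation is \emph{stable} if $\sum_i \vartheta_i \dim W_i' > 0$ for every proper nonzero subrepresentation $W'$. This sum is positive when $W_0' = 0$ and negative otherwise. Hence stability and semistability both mean that the representation is generated at the vertex $0$.

A \emph{family} $W$ over a scheme $T$ consists of line bundles $W_0 = \OO_T, W_1, \dotsc, W_r$ and a map $W_i \to W_j$ for each arrow from $i$ to $j$, subject to the relations $R$. Isomorphisms of families are taken to be the identity on $W_0$, and a family is stable if all of its geometric fibres are.

By \cite[Proposition~5.3]{King}, the GIT quotient $\MM_\vartheta(Q,R)$ of the scheme of representations is a fine moduli space. That is, it carries a stable family, whose members are the \emph{tautological line bundles}, and every stable family over $T$ is isomorphic to its pullback along a unique morphism $T \to \MM_\vartheta(Q,R)$. Here $T$ need not be reduced. Indeed, locally on $T$ the arrows of some spanning tree rooted at $0$ act invertibly. There are unique bases of $W_1, \dotsc, W_r$ in which these arrows act as $1$, and the remaining arrows give the morphism to the corresponding affine chart of the quotient.

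The same construction without relations gives the \emph{multilinear series} $|\LL|$. The morphism $\varphi_{|\LL|}$ of \cite{CS} is defined in homogeneous coordinates by substituting for each arrow its label.

\section{Families of Representations}
\label{sec:families}

This section describes a stable family in terms of ordinary linear series. By \eqref{eq:algebra}, a family $W$ over $T$ assigns an $\OO_T$-linear map $w_t \colon W_i \to W_j$ to every $t \in \Hom(L_i,L_j)$. The assignment is $\kk$-linear and respects identities and composition. For $s \in V_i$, let $w(s) := w_s(1) \in H^0(T,W_i)$. Then
\begin{equation}
\label{eq:module}
w(ts) = w_t\bigl(w(s)\bigr) \qquad \text{for all $s \in V_i$ and $t \in \Hom(L_i,L_j)$.}
\end{equation}
The family is stable if and only if, for each $i$, the sections $w(s)$ with $s \in V_i$ generate $W_i$. A stable family thus determines morphisms
\[
g_i \colon T \to |L_i| \qquad \text{for $1 \leq i \leq r$.}
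\]

The list $\LL$ is itself a family over $X$, with $w_t = t$. It is stable because the $L_i$ are basepoint-free, and its morphisms to the linear series are the $\varphi_{|L_i|}$. Each arrow acts by its label, so the classifying morphism of this family is $\varphi_{|\LL|}$.

\begin{lemma}
\label{lem:rigid}
A stable family is determined up to isomorphism by $g_1, \dotsc, g_r$.
\end{lemma}

\begin{proof}
If $W$ and $W'$ give the same morphisms, then there are isomorphisms $\alpha_i \colon W_i \to W_i'$ with $\alpha_i\bigl(w(s)\bigr) = w'(s)$ for all $s \in V_i$, where $\alpha_0$ is the identity. For $t \in \Hom(L_i,L_j)$, equation \eqref{eq:module} shows that both $\alpha_j \circ w_t$ and $w_t' \circ \alpha_i$ send $w(s)$ to $w'(ts)$. The sections $w(s)$ generate $W_i$, so these two maps agree.
\end{proof}

Now suppose that $L_r = L_1^{d_1} \otimes \dotsb \otimes L_{r-1}^{d_{r-1}}$ for a vector $d = (d_1, \dotsc, d_{r-1})$ of positive integers. Set
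\[
P := |L_1| \times \dotsb \times |L_{r-1}|, \qquad
S_d := H^0\bigl(P,\OO_P(d)\bigr) = \bigotimes_{i=1}^{r-1} \Sym^{d_i} V_i ,
\]
and let $\iota \colon X \to P$ be the morphism with components $\varphi_{|L_i|}$. For a form $F \in S_d$, write $\overline{F} := \iota^*F \in V_r$ for the section obtained by multiplying out $F$ on $X$. A stable family over $T$ gives a morphism $g := (g_1, \dotsc, g_{r-1}) \colon T \to P$. The next lemma says that the family acts on forms by evaluating them at $g$.

\begin{lemma}
\label{lem:evaluate}
Let $W$ be a stable family over $T$. Suppose that $e_i \in V_i$ is such that $w(e_i)$ generates $W_i$, for $1 \leq i < r$, and set $E := e_1^{d_1} \dotsb e_{r-1}^{d_{r-1}} \in S_d$. Then $g$ maps $T$ into the affine chart $\{E \neq 0\}$ of $P$, and
\begin{equation}
\label{eq:key}
w(\overline{F}) = g^*(F/E) \, w(\overline{E}) \qquad \text{for all $F \in S_d$.}
\end{equation}
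\end{lemma}

\begin{proof}
By definition, $g_i$ maps $T$ into $\{e_i \neq 0\}$ and $w(s) = g^*(s/e_i)\, w(e_i)$ for all $s \in V_i$. Applying the $\OO_T$-linear map $w_t$ for any $t \in \Hom(L_i,L_r)$ gives
\[
w(ts) = g^*(s/e_i) \, w(te_i) .
\]
Both sides of \eqref{eq:key} are linear in $F$, so we may assume that $F$ is a product with $d_i$ factors from each $V_i$. Taking $s \in V_i$ to be one factor and $t$ to be the product of the others, we may replace $s$ by $e_i$ at the cost of the coefficient $g^*(s/e_i)$. Doing so for each factor in turn changes $F$ into $E$, and the coefficients multiply to $g^*(F/E)$.
\end{proof}

\section{Fine Lists}
\label{sec:fine}

We keep the notation of \S\ref{sec:families}. Both main theorems follow from one criterion.

\begin{theorem}
\label{thm:criterion}
Let $\LL$ be a list with $L_r = L_1^{d_1} \otimes \dotsb \otimes L_{r-1}^{d_{r-1}}$, where all $d_i > 0$, such that $\iota \colon X \to P$ is a closed embedding. Assume that
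\begin{enumerate}
\item[(a)] the restriction map $S_d \to V_r$ is surjective, and
\item[(b)] the forms in its kernel cut out $X$ as a subscheme of $P$.
\end{enumerate}
Then $\LL$ is fine.
\end{theorem}

\begin{proof}
Let $W$ be a stable family over an arbitrary scheme $T$. We show that $W \cong f^*\LL$ for a unique morphism $f \colon T \to X$.

By stability, $T$ is covered by open sets $U$ on which Lemma~\ref{lem:evaluate} applies for some choice of the $e_i$. Stability and (a) imply that the sections $w(\overline{F})$ generate $W_r$. On $U$ they are all multiples of $w(\overline{E})$ by \eqref{eq:key}, so $w(\overline{E})$ is a basis of $W_r|_U$. Consequently, \eqref{eq:key} gives $g^*(F/E) = 0$ on $U$ whenever $\overline{F} = 0$. By (b), these functions $F/E$ generate the ideal of $X$ in the chart $\{E \neq 0\}$. Hence $g = \iota \circ f$ for a morphism $f \colon T \to X$. In other words, $g_i = \varphi_{|L_i|} \circ f$ for $1 \leq i < r$.

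Using (a) again, \eqref{eq:key} now reads
\[
w(s) = f^*\bigl(s/\overline{E}\bigr) \, w(\overline{E}) \qquad \text{on $U$, for all $s \in V_r$,}
\]
which says that $g_r = \varphi_{|L_r|} \circ f$ as well. Lemma~\ref{lem:rigid} yields $W \cong f^*\LL$. Any morphism $f'$ with $W \cong f'^*\LL$ satisfies $\iota \circ f' = g$, so $f' = f$.

Thus $\LL$ is a universal stable family. Its classifying morphism $\varphi_{|\LL|} \colon X \to \MM_\vartheta(Q,R)$ is therefore an isomorphism, and it pulls the tautological family back to $\LL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let $\mathscr{I}$ be the ideal sheaf of $X$ in $P$, and take $d = (n,\dotsc,n)$. Since $\OO_P(1,\dotsc,1)$ is very ample, Serre's theorem shows for $n \gg 0$ that $H^1\bigl(P,\mathscr{I}(d)\bigr) = 0$ and that $\mathscr{I}(d)$ is globally generated. These give conditions (a) and (b) of Theorem~\ref{thm:criterion} respectively. Since $\dim X > 0$, the powers of the very ample line bundle $L_1 \otimes \dotsb \otimes L_{r-1}$ are pairwise non-isomorphic, so $L_r$ differs from $L_0, \dotsc, L_{r-1}$ for $n \gg 0$.
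\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Choose any of the infinitely many very ample line bundles $L_{r-1}$ not in the given list. The last component of $\iota$ is a closed embedding, so $\iota$ is one too, and Theorem~\ref{thm:1} applies.
\end{proof}

The proofs of the main theorems are now complete. The remaining statements compare them further with \cite{CS} and \cite{CW}.

\begin{remark}
Theorem~5.4 of \cite{CS} expresses fineness in two ways, and both follow from our definition. The first allows any weight in the GIT chamber of $\vartheta$, which leaves the moduli space unchanged. The second is the equality $I_Q = (I_R : B_Y^\infty)$ in the polynomial ring on the arrows, graded by weights. Here $I_R$ defines the scheme of representations, $B_Y$ defines the unstable locus, and $I_Q$ is generated by the homogeneous polynomials that vanish when each arrow is replaced by its label. A polynomial $h$ of weight $\theta$ gives a section of $\bigotimes_i W_i^{\theta_i}$ for every family $W$. It lies in $(I_R : B_Y^\infty)$ exactly when it vanishes on the scheme of stable representations, that is, when this section is zero for the universal family. If the universal family is $\LL$, this says that $h \in I_Q$.
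\end{remark}

\begin{remark}
The torus action served only to present the endomorphism algebra as in \eqref{eq:algebra}. If families are defined directly by the maps $w_t$, the same proofs show that $X$ represents the functor of stable families for any positive-dimensional projective scheme $X$ with $H^0(X,\OO_X) = \kk$. In particular, this recovers Theorem~1.2 of \cite{CW}.
\end{remark}

Lemma~\ref{lem:rigid} also lets one insert line bundles into a fine list.

\begin{proposition}
\label{pro:insert}
Let $\LL' = (L_0, \dotsc, L_{r+1})$ be a list such that $\LL = (L_0, \dotsc, L_r)$ is fine. If $L_j \otimes L_{r+1}^{-1}$ is basepoint-free for some $j \leq r$, then $\LL'$ is fine.
\end{proposition}

\begin{proof}
A stable family $W$ for $\LL'$ restricts to a stable family for $\LL$, which we identify with $f^*\LL$ for a unique $f \colon T \to X$. Locally on $T$, there is a $t \in \Hom(L_{r+1},L_j)$ for which $f^*t$ is invertible. By \eqref{eq:module}, the map $(f^*t)^{-1} \circ w_t \colon W_{r+1} \to f^*L_{r+1}$ sends $w(s)$ to $f^*s$ for all $s \in V_{r+1}$. It is a surjection of line bundles, hence an isomorphism. Therefore $g_{r+1} = \varphi_{|L_{r+1}|} \circ f$, and Lemma~\ref{lem:rigid} gives $W \cong f^*\LL'$.
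\end{proof}

\begin{example}
Let $A$ be a very ample line bundle such that $\Sym^2 H^0(X,A) \to H^0(X,A^2)$ is surjective and $X$ is cut out by quadrics as a subscheme of $|A|$. Theorem~\ref{thm:criterion} with $d = (2)$ shows that $(\OO_X,A,A^2)$ is fine. By Proposition~\ref{pro:insert}, so is any list $(\OO_X, L_1, \dotsc, L_{r-2}, A, A^2)$ in which $A$ is a product of positive powers of $L_1, \dotsc, L_{r-2}$. This is the shape of the lists constructed in \cite{CS}.
\end{example}

\begin{example}
Let $X$ be the threefold in Example~5.8 of \cite{CS}. Its total coordinate ring has variables $x_2, x_5$ of degree $(0,1)$, $x_3$ of degree $(1,0)$, and $x_1, x_4$ of degree $(1,-1)$. The irrelevant ideal is $(x_2,x_5) \cap (x_1,x_3,x_4)$. For $L_1 = \OO_X(0,1)$ and $L_2 = \OO_X(1,0)$, the morphism $\iota \colon X \to \PP^1 \times \PP^4$ is given by
\[
(u_0 : u_1) = (x_2 : x_5), \qquad
(z_0 : \dotsb : z_4) = (x_3 : x_1x_2 : x_1x_5 : x_4x_2 : x_4x_5).
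\]
Setting $x_2 = 1$ or $x_5 = 1$ shows that $\iota$ identifies $X$ with the $\PP^2$-bundle defined by $u_1z_1 = u_0z_2$ and $u_1z_3 = u_0z_4$. Every monomial of degree $(2,1)$ is a product of one monomial of degree $(0,1)$ and two of degree $(1,0)$. Theorem~\ref{thm:criterion} therefore applies with $d = (1,2)$. Inserting $\OO_X(1,1)$ and $\OO_X(2,0)$ by Proposition~\ref{pro:insert}, we find that
\[
\bigl(\OO_X, \OO_X(0,1), \OO_X(1,0), \OO_X(1,1), \OO_X(2,0), \OO_X(2,1)\bigr)
\]
is fine. In \cite{CS}, this is checked by a primary decomposition in fourteen variables.
\end{example}

\end{document}
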